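\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\XX}{\mathbb X}
\newcommand{\g}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\res}{\operatorname{res}}
\begin{document}
\begin{center}
{\Large\bf Weight functions and the thermodynamic limit\\ of Bethe states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study local correlation functions of the spin chains attached to an
arbitrary untwisted quantum affine algebra, for $0<q<1$. We express the mean
value of any local operator in a Bethe state through universal rational
functions of the roots, and prove that the $n$th function is $O(C^nn!)$.
It follows that the LeClair--Mussardo series converges at small density, in
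every type. As the chain grows, Bethe states with real roots and small
positive density converge to a state of the infinite chain which depends
only on the limiting distribution of the roots.
\end{abstract}

\section{Introduction}

The nested Bethe ansatz labels eigenvectors of a spin chain by finite sets of
Bethe roots. It is generally assumed that, in a long chain, the mean value of
a local operator depends only on the distribution of these roots. This
assumption is called generalized eigenstate thermalization. For
$\mathfrak{sl}_2$, correlation functions can be studied through determinant
formulas and multiple integrals (\cite{KMT}). In higher rank, explicit
results concern special states, and often only a few sites
(\cite{Koy,BHN,RK}).

A general expression is provided by the series of LeClair and Mussardo
(\cite{LM}; see also \cite{IK}). Its $n$th term is the integral of an
$n$-particle diagonal form factor against the filling fraction of the state.
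In rank one it was derived from a finite volume expansion in \cite{PT,P}.
The work closest to ours is \cite{HPP}, where the expansion and the series
were obtained for the rational $\mathfrak{gl}(3)$ and $\mathfrak{gl}(2|1)$
models. At positive density, the number of terms in the expansion grows with
the length of the chain, so a proof that the limit exists requires an
estimate of the general term. We know of no such estimate for a nested model.

Our aim is to prove this estimate, for every simple Lie algebra $\g$ and
every local operator. We use the Bethe vectors constructed by Enriquez,
Khoroshkin and Pakuliak (\cite{EKP}) from projections of Drinfeld currents.
To an operator $O$ on $m$ sites we attach rational functions
$\Phi_O(t_1,\dots,t_n)$, independent of the rest of the chain, which give its
mean values in Bethe states exactly (Theorem \ref{exact}). We show that on
the unit circle
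$$
|\Phi_O(t_1,\dots,t_n)|\leq \|O\|\,e^{2m}C_0^n\,n!\,,
$$
where $C_0$ depends only on $\g$ and $q$ (Theorem \ref{bound}). The main
result, Theorem \ref{main}, is the consequence for long chains. Below a
density threshold which is independent of $O$, {\it every} sequence of Bethe
states with real roots and a given limiting distribution converges to the
same state of the infinite chain. No averaging over states is involved, and
all correlation functions of the limit are given by convergent series.

The proof needs no explicit formula for Bethe vectors. Their scalar products
multiply in a convolution algebra, where all of them are expressed through
one element $Z$. The two boundary values of $Z$ on the unit circle solve a
Riemann problem, which corresponds to cutting an infinite chain in two.
Unitarity bounds both factors of this problem as operators. Finally, the
antisymmetry of the wave functions converts operator bounds into pointwise
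bounds at an exponential cost.

Theorem \ref{exact} allows complex roots and any density. Theorem \ref{main}
does not cover string solutions or large densities, and in particular says
nothing about the antiferromagnetic ground state in zero field.

Section 2 contains the facts about weight functions that we use. Section 3
treats finite chains, and Section 4 is devoted to the estimate. In Section 5
we pass to the limit, construct states to which the result applies, and
recover the LeClair--Mussardo series. Two auxiliary statements are proved in
the Appendix.

\section{Weight functions}

Throughout, $0<q<1$. The letters $c,C$ denote positive constants which depend
only on $\g,q$ and may change from line to line.

\subsection{Notation}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots of $\g$, and put
$q_i=q^{(\alpha_i,\alpha_i)/2}$. We use the algebra $U'_q(\widehat\g)$ at
level zero, with its standard coproduct and its currents
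$e_i(z),f_i(z),\psi_i^\pm(z)$, in the conventions of \cite{EKP}.

A {\it variable} is a nonzero complex number together with a color
$i\in\{1,\dots,r\}$. The variables of modulus $1$ are called {\it real}. They
form a union $\XX$ of $r$ circles, each of which is given the Haar measure
$dx$ of mass $1$. For variables $x,y$ of colors $i,j$, set
$\beta_{xy}=(\alpha_i,\alpha_j)$, $x^*=1/\bar x$ and
$$
g(x,y)=\frac{q^{-\beta_{xy}}x-y}{x-q^{-\beta_{xy}}y},\qquad
K(x,y)=-x\partial_x\log g(x,y).
$$
We have $g(y,x)=g(x,y)^{-1}=\overline{g(x^*,y^*)}$ and $g(x,x)=-1$. If
$\beta_{xy}=0$, then $g=1$ and $K=0$. Otherwise, on $\XX^2$,
\begin{equation}\label{K}
K(x,y)=\frac{1-q^{-2\beta_{xy}}}{|x-q^{-\beta_{xy}}y|^2}.
\end{equation}
The divisors $x=q^{\pm\beta_{xy}}y$ with $\beta_{xy}\ne0$ are called
{\it exceptional}.

Let $t=(t_1,\dots,t_n)$ be a tuple of variables. For $I\subset\{1,\dots,n\}$
we denote by $t_I$ the subtuple and by $\bar I$ the complement, and put
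$$
\sigma_I(t)=\prod_{a<b,\ a\in I,\ b\in\bar I}g(t_a,t_b).
$$
If $\lambda$ is a scalar function of one variable, $\lambda(t)$ means
$\prod_a\lambda(t_a)$. A function $\varphi$ of tuples is {\it $g$-symmetric}
if $\varphi(\dots,x,y,\dots)=g(x,y)\varphi(\dots,y,x,\dots)$.

\subsection{Chains}

Let $V_i(s)$ be the fundamental module whose highest weight is
$$
\lambda(x)=\frac{q_ix-s}{x-q_is}\ \text{ for $x$ of color $i$},\qquad
\lambda(x)=1\ \text{ for the other colors}.
$$
By the highest weight we mean the eigenvalue of $\psi^+(x)$ on the highest
vector $\xi$. A {\it chain} with $m$ sites is a tensor product of $m$ modules
$V_i(s)$ with $|s|=1$; the indices $i$ and the parameters $s$ may vary. Its
highest weight $\lambda$ is the product of those of the factors, and
$\overline{\lambda(x^*)}=\lambda(x)^{-1}$.

The weight function of a chain $V$ is
$$
w_V(t)=P\big(f(t_1)\cdots f(t_n)\big)\xi,
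$$
where $P$ is the projection of \cite{EKP}, recalled in the Appendix. By
\cite[Theorem 3]{EKP}, if $V'$ has highest weight $\lambda'$, then
\begin{equation}\label{cop}
w_{V\ot V'}(t)=\sum_I\lambda'(t_I)\,\sigma_I(t)\,
w_V(t_I)\ot w_{V'}(t_{\bar I}).
\end{equation}

\begin{proposition}\label{rat}
The series $w_V$ is the expansion of a $g$-symmetric rational function. Its
poles in $(\CC^\times)^n$ lie on exceptional divisors or at poles of the
$\lambda(t_a)$.
\end{proposition}

\begin{proposition}\label{unit}
The algebra $U'_q(\widehat\g)$ has a $*$-structure, compatible with the
coproduct and fixing the Cartan generators $k_i$, for which all $V_i(s)$ with
$|s|=1$ are unitary.
\end{proposition}

Both are proved in the Appendix. We give chains the product inner product,
antilinear in the first argument, with $\|\xi\|=1$. Operators on a chain are
always assumed to preserve weights. This loses nothing: passing to the weight
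zero part of an operator preserves its mean values in weight vectors and does
not increase its norm.

\section{Mean values in a finite chain}

The method of this section is that of Korepin (\cite{Ko}), used in higher
rank in \cite{R,HLPRS,HPP,LPR}. The derivation of a sum formula for scalar
products from the coproduct follows an idea of \cite{HLPRS}. We give a
version which is uniform in $\g$.

\subsection{The convolution algebra}

A {\it kernel} is a collection $X$ of meromorphic functions $X(u|v)$, where
$u,v$ are tuples with the same number of variables of each color. It is
required to be $g$-symmetric in $v$ and $g^{-1}$-symmetric in $u$. We set
$X(u|v)=0$ for other pairs, and call the length of $u$ the degree. Kernels
form an associative algebra under
\begin{equation}\label{conv}
(X*X')(u|v)=\sum_{I,J}\frac{\sigma_J(v)}{\sigma_I(u)}\,
X(u_I|v_J)\,X'(u_{\bar I}|v_{\bar J}).
\end{equation}
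A kernel equal to $1$ in degree zero is invertible. A function $\Lambda$ of
one variable acts by the automorphism
$$
(\Lambda X)(u|v)=\frac{\Lambda(v)}{\Lambda(u)}X(u|v).
$$
Functions which depend only on the color act trivially. We write
$\Lambda X*X'$ for $(\Lambda X)*X'$.

For an operator $O$ on a chain $V$, put
$$
M_O(u|v)=\langle w_V(u^*),O\,w_V(v)\rangle,\qquad S_V=M_{{\rm id}_V}.
$$
Formula (\ref{cop}) gives
\begin{equation}\label{mult}
M_{O\ot O'}=\lambda'M_O*M_{O'}.
\end{equation}
Chains are unitary, hence semisimple. So the submodules of $V\ot V'$ and
$V'\ot V$ generated by the highest vectors are simple, and they have the same
highest weight. They are therefore isometrically isomorphic, by a map which
identifies the weight functions. Thus $S_{V\ot V'}=S_{V'\ot V}$, that is,
\begin{equation}\label{comm}
\lambda'S_V*S_{V'}=\lambda S_{V'}*S_V.
\end{equation}

\subsection{The universal kernel}

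Let $Y=V_1(1)\ot\cdots\ot V_r(1)$ and let $\mu$ be its highest weight. For
every color, $|\mu(x)|<1$ when $|x|>1$, and $|\mu(x)|>1$ when $|x|<1$.
There is a unique kernel $Z$, equal to $1$ in degree zero, such that
\begin{equation}\label{defZ}
Z=\mu Z*S_Y.
\end{equation}
Indeed, this equation expresses $(1-\mu(v)/\mu(u))Z(u|v)$ through components
of lower degree. For a kernel with at most simple poles at $u_a=v_b$, put
$$
(\res_xX)(u|v)=\lim_{y\to x}(y/x-1)\,X(u,x|v,y).
$$
Here and below, an equality $u_a=v_b$ includes the equality of the colors.

\begin{proposition}\label{Z}
(i) For any chain $V$ of highest weight $\lambda$, we have
$Z=\lambda Z*S_V$. Equivalently, $S_V=\lambda Z^{-1}*Z$.

(ii) The poles of $Z^{\pm1}$ in $(\CC^\times)^{2n}$ lie on exceptional
divisors relating two of the $u_a$ or two of the $v_b$, and on the divisors
$u_a=v_b$. The latter poles are simple.

(iii) After multiplying all weight functions by a suitable positive constant
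for each variable, depending only on its color, we have $\res_xZ=Z$.
\end{proposition}

{\em Proof.} (i) By (\ref{comm}),
$$
\mu(\lambda Z*S_V)*S_Y=\lambda\mu Z*\lambda S_Y*S_V=\lambda Z*S_V.
$$
So $\lambda Z*S_V$ solves (\ref{defZ}), and equals $Z$.

(ii), (iii) We argue by induction on the degree. Suppose that $Z$ has a pole
along an irreducible divisor which is not listed. Apply (i) to $V_i(s)$. For
all but finitely many $s$ on the circle, the terms involving lower components
of $Z$ have no pole along this divisor. Hence $\lambda(u)=\lambda(v)$ on it.
This says that $R(s/q_i)=R(q_is)$, where
$R(s)=\prod(u_a-s)/\prod(v_b-s)$ and the products are over color $i$. Such a
rational function is constant. As $i$ is arbitrary, $u$ is a permutation of
$v$ on the divisor, which is a contradiction.

In $V_i(s)$ we have $f_i[k]\xi=(q_is)^kf_i[0]\xi$, so for $x$ of color $i$
\begin{equation}\label{one}
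w(x)=\sum_{k>0}f_i[k]x^{-k}\xi=\frac{q_is}{x-q_is}f_i[0]\xi.
\end{equation}
Then (i) gives in degree one
$$
Z(u|v)=c_i\frac{u}{v-u},\qquad
c_i=\frac{q_i^2\,\|f_i[0]\xi\|^2}{1-q_i^2}>0.
$$
We divide the weight functions by $\sqrt{c_i}$ for each variable of color
$i$. This preserves (\ref{cop}) and makes $c_i=1$.

Let $n>1$, and let $u',v'$ be obtained by deleting $u_n,v_n$. In the
recursion (\ref{defZ}), a pole at $u_n=v_n$ comes only from terms with
$n\in I$ and $n\in J$. In these terms $\sigma_I,\sigma_J$ do not involve the
last variables. By induction the pole is simple, and the residues add up to
the expression for $(1-\mu(v')/\mu(u'))Z(u'|v')$ given by the same recursion.
Dividing by the first factor, we get (iii). The other divisors $u_a=v_b$ are
treated by symmetry.

The poles of $Z^{-1}=\sum_k(1-Z)^{*k}$ have the same description, since the
factors in a term of (\ref{conv}) have disjoint sets of variables.
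\hfill$\Box$\medskip

We keep the normalization (iii). Put $\gamma_x=g(\,\cdot\,,x)$. Directly from
(\ref{conv}),
$$
\res_x(X*X')=(\res_xX)*X'+\gamma_xX*\res_xX'.
$$
Applied to $Z^{-1}*Z=1$, this gives
\begin{equation}\label{resinv}
\res_xZ^{-1}=-\gamma_xZ^{-1}.
\end{equation}

\subsection{The expansion of a mean value}

Let $O$ act on a chain $V$ of highest weight $\lambda$. For a holomorphic
function $\Lambda$ without zeros, defined on some open set of variables, put
\begin{equation}\label{N}
Z_O=\lambda Z*M_O,\qquad N_O^\Lambda=\Lambda Z^{-1}*Z_O.
\end{equation}
For the identity operator, $Z_1=Z$. If $\Lambda$ is the highest weight of a
chain $V'\ot V$, then (\ref{mult}) and Proposition \ref{Z} show that
$N_O^\Lambda=M_{1\ot O}$.

For any $\Lambda$, we have $\res_xZ_O=Z_O$, and therefore
$\res_xN_O^\Lambda=0$ by (\ref{resinv}). So $N_O^\Lambda$ is holomorphic away
from the exceptional divisors and the zeros and poles of $\lambda$. We define
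\begin{equation}\label{Phi}
\Phi_O(t)=N_O^{\Lambda_t}(t|t),\qquad
\Lambda_t(x)=-\prod_bg(x,t_b)^{-1}.
\end{equation}
The function $N_O^{\Lambda_t}(u|v)$ is rational in $u,v,t$ and regular when
all these variables are real. Hence $\Phi_O$ is a symmetric rational
function, continuous on $\XX^n$. It vanishes when two variables coincide,
because $g(x,x)=-1$.

Consider a chain $H=V'\ot V$ of highest weight $\lambda_H$, and a twist
$\kappa$, that is, a nonzero number for each color. The Bethe equations are
\begin{equation}\label{BE}
\Lambda(t_a)\prod_{b\ne a}g(t_a,t_b)=1,\qquad a=1,\dots,n,
\end{equation}
with $\Lambda=\kappa\lambda_H$. By a {\it solution} we always mean one whose
variables are distinct and avoid the exceptional divisors and the zeros and
poles of $\lambda_H$. For real variables, only distinctness is a restriction.
Set
\begin{equation}\label{D}
D(x)=-x\partial_x\log\Lambda(x)+\sum_bK(x,t_b),\qquad
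G_{ab}=\delta_{ab}D(t_a)-K(t_a,t_b).
\end{equation}
Up to sign, $G$ is the logarithmic Jacobi matrix of (\ref{BE}). Multiplying
the equations (\ref{BE}) over $a\in I$, we obtain
\begin{equation}\label{flip}
\Lambda(t_I)\sigma_I(t)=\sigma_{\bar I}(t).
\end{equation}

\begin{theorem}\label{exact}
For every solution $t$ of the Bethe equations,
\begin{equation}\label{expan}
\langle w_H(t^*),(1\ot O)\,w_H(t)\rangle
=\sum_I\Phi_O(t_I)\prod_{a\notin I}D(t_a).
\end{equation}
Moreover $\Phi_1(t)=\det(-K(t_a,t_b))$, so that
$\langle w_H(t^*),w_H(t)\rangle=\det G$.
\end{theorem}

{\em Proof.} Fix $t$. Let $\Lambda$ run over all collections of germs at the
points $t_a$ which satisfy (\ref{BE}). The numbers $D_a=D(t_a)$ are then
arbitrary.

Replace the germ at $t_n$ by another one, $\tilde\Lambda$. In
$N_O^\Lambda(u|t)$, the terms with $u_n$ in the first factor of (\ref{N}) get
multiplied by
$$
\Lambda(u_n)/\tilde\Lambda(u_n)=1+(D_n-\tilde D_n)(t_n/u_n-1)+\cdots,
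$$
and the other terms do not change. By (\ref{resinv}), the residue of the
former terms at $u_n=t_n$ is $-N_O^{\Lambda\gamma_{t_n}}(u'|t')$. Letting
$u_n\to t_n$ and then $u'\to t'$, we find
$$
N_O^{\tilde\Lambda}(t|t)-N_O^\Lambda(t|t)
=(\tilde D_n-D_n)\,N_O^{\Lambda\gamma_{t_n}}(t'|t').
$$
The pair $(\Lambda\gamma_{t_n},t')$ satisfies (\ref{BE}) and has the same
numbers $D_a$, $a<n$. By symmetry the argument applies to every variable.
Thus $N_O^\Lambda(t|t)$ depends on $\Lambda$ only through the $D_a$, it is
affine in each of them, and differentiation in $D_a$ deletes $t_a$. The
function $\Lambda_t$ satisfies (\ref{BE}) with all $D_a=0$. Taylor expansion
at this point gives (\ref{expan}), for all the $\Lambda$ considered.

Let $O=1$ and $n\geq1$. The determinant $\det G$ obeys the same
differentiation rule. By induction, $N_1^\Lambda(t|t)-\det G$ is independent
of $\Lambda$. Choose the germs to be constant. Then the rows of $G$ sum to
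zero. Moreover $zt$ also satisfies (\ref{BE}) for $z$ near $1$, so
(\ref{flip}) gives $N_1^\Lambda(zt|t)=(Z*Z^{-1})(zt|t)=0$ for $z\ne1$. Hence
both $N_1^\Lambda(t|t)$ and $\det G$ vanish, and the difference is zero.
\hfill$\Box$\medskip

\noindent{\bf Example.} Put $p(x)=-x\partial_x\log\lambda(x)$. Then
$\Phi_O(\emptyset)=\langle\xi,O\xi\rangle$ and
$$
\Phi_O(x)=\langle w_V(x^*),Ow_V(x)\rangle
-\big(p(x)+K(x,x)\big)\langle\xi,O\xi\rangle.
$$

\section{The factorial estimate}

\begin{theorem}\label{bound}
There is a constant $C_0$, depending only on $\g$ and $q$, such that for any
operator $O$ on a chain with $m\geq0$ sites,
$$
|\Phi_O(t)|\leq\|O\|\,e^{2m}C_0^n\,n!\qquad(t\in\XX^n).
$$
\end{theorem}

A termwise estimate of (\ref{N}) gives only $C^{n(n+m)}$. We will improve it
by means of an operator bound.

\subsection{The Riemann problem}

Consider kernels whose only poles near $\XX^n\times\XX^n$ are at $u_a=v_b$.
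Such a kernel $X$ has two boundary values $X^\pm$. These are functionals on
the functions $\phi(u|v)$ holomorphic near $\XX^n\times\XX^n$: the number
$X^\pm(\phi)$ is the average of $X\phi$ over the torus $|u_a|=1$,
$|v_b|=e^{\pm\delta}$, summed over the colors. It is independent of the small
number $\delta>0$.

Formula (\ref{conv}) also defines the convolution of functionals, and the
maps $X\mapsto X^\pm$ are homomorphisms. For a holomorphic kernel we identify
$X$ with $X^+=X^-$. Let $E$ be the functional of degree one given by
$E(\phi)=\int_\XX\phi(x|x)\,dx$, and put $\exp E=\sum_kE^{*k}/k!$.

\begin{lemma}\label{jump}
$Z^+=\exp(E)*Z^-$.
\end{lemma}

{\em Proof.} Fix distinct real $u_a$. Move the contours of $v_1,\dots,v_n$ in
turn from radius $e^\delta$ to radius $e^{-\delta}$. By Proposition \ref{Z}
and symmetry, crossing the pole $v_b=u_a$ contributes
$$
\sigma_{\{b\}}(v)\,\sigma_{\{a\}}(u)^{-1}\,
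Z(u\setminus u_a|v\setminus v_b)\,\phi(u|v)\big|_{v_b=u_a}.
$$
This is the term $I=\{a\}$, $J=\{b\}$ of $E*Z$. Near the circle it has no
further poles involving $u_a$. At the end we have one contribution for each
partial matching of the $u_a$ with the $v_b$. A matching with $k$ pairs
corresponds to $k!$ terms of $E^{*k}*Z^-$, which differ by the order of the
pairs, and its contribution is one of these terms. They are all equal, since
the exchange factors for $u$ and for $v$ cancel on matched variables.
\hfill$\Box$\medskip

For a functional $X$, let $\|X\|_n$ be the supremum of
$|X(\varphi\ot\chi)|$ over functions $\varphi,\chi$, holomorphic near
$\XX^n$, of norm $1$ in $L^2(\XX^n)$. Since $|\sigma_I|=1$ on $\XX^n$,
\begin{equation}\label{normconv}
\|X*X'\|_n\leq\sum_k\binom nk^2\|X\|_k\|X'\|_{n-k}.
\end{equation}
In particular $\|\exp(\pm E)\|_n\leq n!$. The next proof uses the Bessel
inequality for wave packets on an infinite chain; compare \cite{BT} for the
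Heisenberg model.

\begin{proposition}\label{op}
If $\Lambda$ is holomorphic near $\XX$ and $|\Lambda|=1$ on $\XX$, then
$$\|N_O^\Lambda\|_n\leq3^n\,n!\,\|O\|.$$
\end{proposition}

{\em Proof.} Write $w_L,S_L$ for $w_{Y^{\ot L}},S_{Y^{\ot L}}$. We have
$$
S_L=\mu^LZ^{-1}*Z,\qquad \mu^{-L}S_L=Z^{-1}*\mu^{-L}Z.
$$
In each degree, $S_L\to Z$ uniformly on the torus defining the boundary value
$+$, and $\mu^{-L}S_L\to Z^{-1}$ uniformly on the torus defining the boundary
value $-$. By (\ref{mult}) and Lemma \ref{jump}, on every test function
$$
\mu^{-L}S_{2L}=S_L*\mu^{-L}S_L\longrightarrow Z^+*(Z^{-1})^-=\exp E.
$$
Let $\varphi$ be holomorphic near $\XX^n$ and of norm $1$. Put
$\varphi^*(u)=\overline{\varphi(u^*)}$ and
$$
\zeta_L=\int_{\XX^n}\varphi(v)\,\mu(v)^{-L}\,w_{2L}(v)\,dv.
$$
Then $\|\zeta_L\|^2\to(\exp E)(\varphi^*\ot\varphi)\leq n!$. By (\ref{cop}),
the orthogonal projections of $\zeta_L$ to $Y^{\ot L}\ot\xi$ and to
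$\xi\ot Y^{\ot L}$ have squared norms $S_L(\varphi^*\ot\varphi)$ and
$(\mu^{-L}S_L)(\varphi^*\ot\varphi)$. So $Z^+$ and $(Z^{-1})^-$ define
nonnegative Hermitian forms, and
$$
\|Z^+\|_n\leq n!,\qquad\|(Z^{-1})^-\|_n\leq n!.
$$

On the chain $Y^{\ot L}\ot V$ we have
$M_{1\ot O}=\lambda S_L*M_O\to Z_O^+$, and for $O=1$ the limit is $Z^+$. The
Cauchy--Schwarz inequality in this chain gives $\|Z_O^+\|_n\leq n!\,\|O\|$.
Finally, by Lemma \ref{jump},
$$
N_O^\Lambda=\Lambda\big((Z^{-1})^-*\exp(-E)\big)*Z_O^+.
$$
The action of $\Lambda$ preserves the norms. Hence (\ref{normconv}) bounds
$\|N_O^\Lambda\|_n$ by
$$
\|O\|\sum_{k+l+p=n}\Big(\frac{n!}{k!\,l!\,p!}\Big)^2k!\,l!\,p!
=3^n\,n!\,\|O\|.\eqno\Box
$$

\subsection{Proof of Theorem \ref{bound}}

We may assume that $\|O\|=1$ and $n\geq1$. Fix $t\in\XX^n$, arranged by
color, and let $N$ be the component of $N_O^{\Lambda_t}$ in which $u$ and $v$
have the same sequence of colors as $t$. Let $n_i$ be the number of variables
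of color $i$, and put ${\bf n}!=\prod_in_i!\geq r^{-n}n!$.

Fix $\eta=\frac1{12}\log q^{-1}$. The function $N$ is holomorphic near the
closed polyannulus on which all the numbers $\log|u_a|,\log|v_b|$ lie in
$[-3\eta,3\eta]$. Let $\Omega^\pm$ be the part of it where
$$
\eta\leq\mp\log|u_a|\leq3\eta,\qquad\eta\leq\pm\log|v_b|\leq3\eta.
$$

\begin{lemma}\label{crude}
$|N|\leq C^{n(n+m)}$ on $\Omega^+\cup\Omega^-$.
\end{lemma}

{\em Proof.} On the polyannulus, the functions $g^{\pm1}$, the highest
weights of the fundamental modules and their inverses are bounded by $C$. So
are the weight functions of the fundamental modules and of $Y$, by
Proposition \ref{rat}, as they have finitely many nonzero components.
Iterating (\ref{cop}), we write $w_V$ in degree $k$ as a sum of $m^k$ terms,
each bounded by $C^{k(k+m)}$. Hence $|M_O|\leq C^{k(k+m)}$ in degree $k$.

On $\Omega^\pm$ we have $|1-\mu(v)/\mu(u)|\geq c$ in every positive degree.
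Let $z_k$ be the supremum of $|Z|$ and $|Z^{-1}|$ on these sets in degree
$k$. The recursions $Z=\mu Z*S_Y$ and $\mu Z^{-1}=S_Y*Z^{-1}$ give
$$
z_k\leq\sum_{l=1}^kC^{kl}z_{k-l},
$$
where $l$ is the degree of the factor $S_Y$. Since $k^2-(k-l)^2\geq kl$,
induction yields $z_k\leq(2C)^{k^2}$. Lastly,
$|\Lambda_t(x)|^{\pm1}\leq C^n$ and $|\lambda(x)|^{\pm1}\leq C^m$. It remains
to substitute these bounds into (\ref{N}). \hfill$\Box$\medskip

We now pass to antisymmetric functions. The use of the Pauli principle to
improve estimates for scattering functions with $g(x,x)=-1$ goes back to
\cite{L}. For $x,y$ of the same color $i$, put
$$
h(x,y)=x\,(1-q_i^2y/x)^{1/2}(1-q_i^2x/y)^{-1/2},
$$
with the principal branches. Then $h(x,y)/h(y,x)=-g(x,y)$, and $|h|=1$ on the
circle. Let $h(v)$ be the product of the $h(v_a,v_b)$ over the pairs $a<b$ of
equal color. The function
$$
\tilde N(u|v)=N(u|v)\,h(u)/h(v)
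$$
is holomorphic on the polyannulus, and is antisymmetric in the $u_a$ of each
color and in the $v_b$ of each color. It satisfies the bounds of Proposition
\ref{op} and Lemma \ref{crude}, and $\tilde N(t|t)=\Phi_O(t)$.

Write its Laurent expansion as
$$
\tilde N(u|v)=\sum_{k,l}c_{kl}\,A_k(u)A_l(v).
$$
Here $k,l\in\mathbb Z^n$ are strictly increasing within each color, and
$A_k(u)$ is the product over the colors of the determinants
$\det(u_a^{k_b})$. The $A_k$ are orthogonal on the unit torus, with squared
norm ${\bf n}!$. So Proposition \ref{op} gives
\begin{equation}\label{c1}
|c_{kl}|\leq3^nn!/{\bf n}!\leq(3r)^n.
\end{equation}

On the other hand, $c_{kl}$ is the coefficient of $u^kv^l$. Apply the Cauchy
inequality on the two tori
$$
\log|u_a|=\mp2\eta+\eta\operatorname{sgn}k_a,\qquad
\log|v_b|=\pm2\eta+\eta\operatorname{sgn}l_b,
$$
which lie in $\Omega^\pm$, and take the geometric mean. With
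$|k|=\sum_a|k_a|$, we get
\begin{equation}\label{c2}
|c_{kl}|\leq C^{n(n+m)}e^{-\eta(|k|+|l|)}.
\end{equation}
Multiply the power $1/(n+m)$ of (\ref{c2}) by the complementary power of
(\ref{c1}):
$$
|c_{kl}|\leq C^ne^{-\eta(|k|+|l|)/(n+m)}.
$$
Because the entries of $k$ are strictly increasing within each color,
$$
\sum_ke^{-\eta|k|/(n+m)}
\leq\frac1{{\bf n}!}\Big(\sum_{p\in\mathbb Z}e^{-\eta|p|/(n+m)}\Big)^n
\leq C^n\frac{(n+m)^n}{n!}\leq C^ne^{n+m}.
$$
By the Hadamard inequality, $|A_k(t)|\leq n^{n/2}$. Therefore
$|\Phi_O(t)|\leq C^ne^{2m}n^n$. As $n^n\leq e^nn!$, the theorem follows.
\hfill$\Box$

\section{The thermodynamic limit}

\subsection{The main theorem}

For a positive measure $\nu$ on $\XX$ of mass at most $1/(3C_0)$, set
\begin{equation}\label{omega}
{\cal N}_O(\nu)=\sum_{n\geq0}\frac1{n!}\int_{\XX^n}\Phi_O\,d\nu^{\ot n},
\qquad\omega_\nu(O)=\frac{{\cal N}_O(\nu)}{{\cal N}_1(\nu)}.
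\end{equation}
By Theorem \ref{bound}, the $n$th term is at most $\|O\|e^{2m}3^{-n}$, and
$|{\cal N}_1(\nu)-1|\leq1/2$. Each term is continuous for the weak
convergence of measures, so $\omega_\nu(O)$ is also weakly continuous in
$\nu$. By Theorem \ref{exact}, the denominator is the Fredholm determinant of
$1-K$ on $L^2(\XX,\nu)$.

Fix a node $j$ and consider the homogeneous chain $H=V_j(1)^{\ot L}$,
$L\geq2$, with a twist $\kappa$ of modulus $1$. Let $\kappa$ act on the
weight space $\varpi_j-\sum n_i\alpha_i$ of $V_j(s)$ by
$\prod\kappa_i^{n_i}$. Let
$\check R(z/s):V_j(z)\ot V_j(s)\to V_j(s)\ot V_j(z)$ be the intertwiner which
fixes $\xi\ot\xi$, and let $R$ be $\check R$ followed by the flip. The module
$V_j(1)^{\ot2}$ is simple (\cite{Ka}), so $\check R$ is regular at $1$ and
$\check R(1)=1$. The Hamiltonian of the chain is $T(1)^{-1}T'(1)$, where
$$
T(z)=\operatorname{tr}_0\kappa_0^{-1}R_{0L}(z)\cdots R_{01}(z).
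$$

We say that a tuple $t$ with $n_i$ variables of color $i$ is
{\it $\varepsilon$-dilute} if
\begin{equation}\label{dilute}
n_i\leq\varepsilon\ell_i\quad\text{for all }i,\qquad
\ell_i=L\delta_{ij}+\sum_{k\sim i}n_k,
\end{equation}
where $k\sim i$ denotes adjacency in the Dynkin diagram. This is a condition
on the weight of the state only. It allows every color to have positive
density: one may take $n_i\sim(\varepsilon/2)^{1+{\rm dist}(i,j)}L$.

Let $p(x)=(1-q_j^2)/|x-q_j|^2$ on the circle of color $j$, and $p=0$ on the
other circles. For a measure $\rho$ on $\XX$, put
$$
d_\rho(x)=p(x)+\int_\XX K(x,y)\,d\rho(y).
$$
The root distribution of a real tuple $t$ is
$\rho_t=L^{-1}\sum_a\delta_{t_a}$. In the notation (\ref{D}), we have
$D=Ld_{\rho_t}$. The {\it filling measure} of $t$ is
$$
\nu_t=\rho_t/d_{\rho_t}=\sum_aD(t_a)^{-1}\delta_{t_a}.
$$

\begin{theorem}\label{main}
There is $\varepsilon>0$, depending only on $\g$ and $q$, with the following
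properties.
\begin{itemize}
\item[1)] Let $t$ be a real $\varepsilon$-dilute solution of the Bethe
equations for $H$. Then $w=w_H(t)$ is a nonzero eigenvector of the
Hamiltonian. For every operator $O$ acting on consecutive sites,
$$
\frac{\langle w,Ow\rangle}{\langle w,w\rangle}=\omega_{\nu_t}(O).
$$
\item[2)] Take any sequence of such solutions, with $L\to\infty$ and
arbitrary twists. Suppose that the root distributions converge weakly to a
measure $\rho$, which has positive mass on each circle where roots occur.
Then, for every local operator $O$,
$$
\frac{\langle w,Ow\rangle}{\langle w,w\rangle}\longrightarrow
\omega_{\rho/d_\rho}(O).
$$
Thus the Bethe states converge to a translation invariant state of the
infinite chain which is determined by $\rho$.
\end{itemize}
\end{theorem}

{\em Proof.} By (\ref{K}), $K\geq c$ for adjacent colors and $|K|\leq C$ for
equal colors. So if $\varepsilon$ is small, then for any real dilute tuple
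and any $x\in\XX$ of color $i$,
\begin{equation}\label{lower}
D(x)\geq c\ell_i-Cn_i\geq c\ell_i/2.
\end{equation}
Hence $\nu_t$ is positive, of mass at most $2r\varepsilon/c$. We take
$\varepsilon$ so small that this is at most $1/(3C_0)$.

Since $\Phi_O$ is symmetric and vanishes at coinciding variables, the right
side of (\ref{expan}) equals ${\cal N}_O(\nu_t)\prod_aD(t_a)$. This shows
that $\|w\|^2=\det G\ne0$, and proves the formula in 1) for operators on the
last sites of the chain.

Let $t$ solve the Bethe equations for any chain $V'\ot V$. By (\ref{flip}),
$$
\lambda(t_{\bar I})\sigma_{\bar I}(t)
=\lambda(t)\,\kappa(t_I)\,\lambda'(t_I)\sigma_I(t).
$$
In view of (\ref{cop}), the operation of moving $V$ to the front and applying
$\kappa^{-1}$ to it acts by
\begin{equation}\label{cyc}
w_{V'\ot V}(t)\longmapsto\lambda(t)\,w_{V\ot V'}(t).
\end{equation}
This operation is unitary, and $\kappa$ commutes with operators which
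preserve weights. So the mean value of $O$ is independent of its position.

To see that $w$ is an eigenvector, deform $H$ to
$V_j(s_1)\ot\cdots\ot V_j(s_L)$, with distinct $s_k$ on the circle near $1$,
and replace $R_{0k}(z)$ by $R_{0k}(z/s_k)$. The solution $t$ deforms
analytically, since $\det G\ne0$. We have
$$
T(s_k)=R_{k,k-1}\cdots R_{k1}\,\kappa_k^{-1}\,R_{kL}\cdots R_{k,k+1}.
$$
This operator carries the $k$th factor to the end by intertwiners, applies
(\ref{cyc}), and returns the factor to its place by intertwiners.
Intertwiners which fix the highest vector preserve weight functions. So, if
$\lambda_z$ denotes the highest weight of $V_j(z)$, the function
$(T(z)-\lambda_z(t))w$ vanishes at $z=s_1,\dots,s_L$. In the homogeneous
limit it has a zero of order at least $L\geq2$ at $z=1$. Thus $w$ is an
eigenvector of $T(1)$ and of $T'(1)$, and 1) is proved.

In 2), $d_{\rho_t}\to d_\rho$ uniformly. On the circles where roots occur,
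$d_\rho>0$ by (\ref{lower}) and (\ref{dilute}). Hence
$\nu_t\to\rho/d_\rho$ weakly, and the statement follows from 1) and the weak
continuity of (\ref{omega}). \hfill$\Box$

\subsection{Existence of the states}

After decreasing $\varepsilon$, every dilute distribution with filling
fraction between $0$ and $1$ occurs in Theorem \ref{main}. This includes
Fermi seas, for which the filling is $1$ on some arcs and $0$ elsewhere.

\begin{proposition}
Let $\rho$ be a measure on $\XX$ with $0\leq\rho\leq d_\rho\,dx$, whose
masses $\rho_i$ on the circles satisfy
$0<\rho_i\leq\varepsilon(\delta_{ij}+\sum_{k\sim i}\rho_k)$. Then, for any
twist of modulus $1$, $\rho$ is the limit of the root distributions of a
sequence of real $\varepsilon$-dilute solutions.
\end{proposition}

{\em Proof.} The conditions on $\rho$ are convex. By (\ref{lower}), they hold
strictly for the constant densities $(\varepsilon/2)^{1+{\rm dist}(i,j)}$.
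Using convex combinations, smoothing and a diagonal argument, we may assume
that $\rho$ has a positive continuous density and that all the inequalities
are strict.

Write $x=e^{2\pi\sqrt{-1}\,\vartheta}$ and
$t_a=e^{2\pi\sqrt{-1}\,\theta_a}$. For each color, define a continuous real
function $Q$ by
$$
e^{-2\pi\sqrt{-1}\,Q(\vartheta;\theta)}=-\kappa\lambda_H(x)\prod_bg(x,t_b).
$$
Then $\partial_\vartheta Q=D(x)$ and $\partial_{\theta_b}Q=-K(x,t_b)$. The
increment of $Q$ over a period is an integer independent of $\theta$. The
Bethe equations say that all $Q(\theta_a;\theta)$ are integers.

Take $n_i=\lfloor L\rho_i\rfloor$, and let the points $\theta^0_a$ of color
$i$ divide their circle into arcs of equal $\rho$-measure. For large $L$ this
tuple is dilute, and $Q(\,\cdot\,;\theta^0)$ increases by more than $1$ along
each arc. So the integers $J_a=\lfloor Q(\theta_a^0;\theta^0)\rfloor$ of a
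given color are distinct modulo the increment over a period.

Define a map $\Psi$ by $Q(\Psi_a(\theta);\theta)=J_a$. Its Jacobi matrix has
entries $K/D$. By (\ref{lower}), this matrix has norm at most
$C\varepsilon\leq1/2$ as an operator on $\ell^1$, and
$\|\Psi(\theta^0)-\theta^0\|_{\ell^1}\leq C\varepsilon$. Therefore $\Psi$ has
a fixed point within $\ell^1$-distance $2C\varepsilon$ of $\theta^0$. It
solves the Bethe equations. Its variables are distinct because $Q$ is
increasing in $\vartheta$, and its root distribution tends to $\rho$.
\hfill$\Box$

\subsection{Relation to the LeClair--Mussardo series}

Define symmetric functions $F_O$ recursively by
$$
\Phi_O(t)=\sum_IF_O(t_I)\,\Phi_1(t_{\bar I}).
$$
Expanding the principal minors $\det G_{\bar I}$ in the $D(t_a)$, we see that
the right side of (\ref{expan}) equals $\sum_IF_O(t_I)\det G_{\bar I}$. This
is the finite volume expansion in connected form factors, as in \cite{PT}.

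By Theorem \ref{bound} and induction on $n$, we have
$|F_O|\leq\|O\|e^{2m}(2C_0)^nn!$ on $\XX^n$. Multiplying the series, we find
that the limit in Theorem \ref{main} is
$$
\omega_\nu(O)=\sum_{n\geq0}\frac1{n!}\int_{\XX^n}
F_O(x_1,\dots,x_n)\,d\nu(x_1)\cdots d\nu(x_n),\qquad\nu=\rho/d_\rho.
$$
This is the LeClair--Mussardo series for $U'_q(\widehat\g)$. Its $n$th term
is bounded by $\|O\|e^{2m}(2/3)^n$.

\section*{Appendix}

{\em Proof of Proposition \ref{rat}.} We recall some facts from
\cite[Sections 3.4, 3.5, 4.3]{EKP}. Let $U_F$ be the algebra generated by the
modes of the $f_i(z)$ and $\psi_i^+(z)^{\pm1}$. Multiplication gives an
isomorphism $U_f^-\ot U_F^+\simeq U_F$. The subalgebra $U_f^-$ is generated
by the $f_i[k]$ with $k\leq0$. The subalgebra $U_F^+$ lies in nonnegative
loop degrees, and contains the modes of $\psi_i^+(z)^{\pm1}$ and the $f_i[k]$
with $k>0$. If $\epsilon$ is the counit, the projections are
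$P(x_-x_+)=\epsilon(x_-)x_+$ and $P^-(x_-x_+)=x_-\epsilon(x_+)$.

The Drinfeld coproduct $x\mapsto x^{(1)}\ot x^{(2)}$ takes $f(z)$ to
$1\ot f(z)+f(z)\ot\psi^+(z)$. It maps $U_f^-$ to $U_f^-\ot U_F$ and $U_F^+$
to $U_F\ot U_F^+$, with completed tensor products. These inclusions imply
$$
x=P^-(x^{(2)})P(x^{(1)}),\eqno({\rm A})
$$
as one sees by taking $x=x_-x_+$. The sum is finite for degree reasons.

Put $\pi(t)=\prod(t_a^{-1}-q^{\beta_{t_at_b}}t_b^{-1})$, the product being
over $a<b$ with $\beta_{t_at_b}\ne0$, and let
$\bar f(t)=\pi(t)f(t_1)\cdots f(t_n)$. By the relations between the currents,
reordering the tuple changes $\bar f(t)$ only by a sign. Placing a given
variable first, we see that $P(\bar f(t))$ is a power series in the
$t_a^{-1}$. Placing it last, we see that the powers of each $t_a$ in
$P^-(\bar f(t))$ are bounded below. Identity (A) gives
$$
\bar f(t)=\sum_Ib_I(t)\,P^-(\bar f(t_{\bar I}))\,P(\bar f(t_I)),
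\eqno({\rm B})
$$
where the $b_I$ are Laurent polynomials, and $b_I=1$ if $\bar I=\emptyset$.

The series $w_V$ is an iterated Laurent series, so it is recovered from
$\bar w(t)=P(\bar f(t))\xi$ by division by $\pi(t)$. By (\ref{cop}), it is
enough to treat $V=V_j(s)$. We show by induction on $n$ that
$$
y(t)=\bar w(t)\prod_{t_a\text{ of color }j}(t_a-q_js)
$$
is a Laurent polynomial. The $g$-symmetry then follows from the symmetry of
$\bar f$. For $n=1$ the claim is (\ref{one}); the other colors give zero.

Let $n\geq2$ and $k\geq1$. The quantum Cartan matrix is invertible. Hence,
for each $i$, there is a linear combination $h\in U_F^+$ of the $k$th modes
of the $\log\psi^+_l(z)$ with $[h,f_l(z)]=\delta_{il}z^kf_l(z)$ for all $l$.
Let $h\xi=\chi\xi$, and let $p_{ik}(t)$ be the $k$th power sum of the
variables of color $i$. Apply $x\mapsto P(hx)\xi$ to (B). As $P$ is right
$U_F^+$-linear, we obtain
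$$
(p_{ik}(t)+\chi-h)\,\bar w(t)
=\sum_{\bar I\ne\emptyset}b_I(t)\,
P\big(hP^-(\bar f(t_{\bar I}))\big)\,\bar w(t_I).
$$
In $P(hP^-(\bar f(t_{\bar I})))$ the power of each variable is bounded below.
The total power is bounded above, since $P$ vanishes in negative loop
degrees. So this series is a Laurent polynomial.

By induction, $\det_V(p_{ik}(t)+\chi-h)\cdot y(t)$ is a Laurent polynomial.
Thus $y$ is rational, and on its polar set each $p_{ik}$ takes finitely many
values. The polar set is therefore finite. As $n\geq2$, it is empty.
\hfill$\Box$\medskip

{\em Proof of Proposition \ref{unit}.} Let $e_i,f_i,k_i$, $0\leq i\leq r$, be
the Chevalley generators, so that $\Delta(e_i)=e_i\ot1+k_i\ot e_i$ and
$\Delta(f_i)=1\ot f_i+f_i\ot k_i^{-1}$. For any $a_i>0$, the formulas
$k_i^*=k_i$, $e_i^*=a_ik_if_i$ define a $*$-structure compatible with
$\Delta$.

When $q$ is an indeterminate, each fundamental module $W(\varpi_i)$ of
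\cite{Ka} has a symmetric form for which $e_l$ is adjoint to
$q_l^{-1}k_l^{-1}f_l$. It takes Laurent polynomial values on an integral form
of the module, and is positive definite for small $q>0$ (\cite{BN};
\cite[Section 2.3]{OS}). The dimensions of the fundamental modules are the
same for all $q$ which are not roots of unity (\cite{FM}). So the
specialization at any $q\in(0,1)$ is simple, and its form is nondegenerate.
By continuity it is positive definite. Twisting by the automorphism
$e_l\mapsto e_lk_l$, $f_l\mapsto k_l^{-1}f_l$, we get one $*$-structure of
the above kind, and numbers $s_i$ such that all $V_i(s_i)$ are unitary for
it.

The Hermitian dual of a module is obtained by complex conjugation, duality,
the Cartan involution and a rescaling of the generators. On fundamental
modules, duality acts by $V_i(s)\mapsto V_{\bar\imath}(\gamma_1s)$ and the
Cartan involution by $V_i(s)\mapsto V_{\bar\imath}(\gamma_2/s)$. Here
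$\alpha_{\bar\imath}=-w_0\alpha_i$, and $\gamma_1,\gamma_2$ do not depend on
$i$ (\cite{CP,FM}). So the Hermitian dual of $V_i(s)$ is
$V_i(\gamma/\bar s)$, with $\gamma$ independent of $i$. It follows that
$|s_i|^2=\gamma$ for all $i$.

The spectral shifts are induced by the automorphisms $e_0\mapsto ze_0$,
$f_0\mapsto z^{-1}f_0$. A shift with $z>0$ only changes $a_0$, and allows us
to make $\gamma=1$. Shifts with $|z|=1$ preserve the $*$-structure, which
gives the statement for all $|s|=1$. \hfill$\Box$

\end{document}
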